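\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\hM}{\hat M}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}

\title{\bf Modular invariance as completeness\\ at every R\'enyi index $n>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Completeness of a $2d$ conformal field theory, meaning Haag duality for two intervals, is expected to be equivalent to crossing symmetry of the R\'enyi mutual information. For R\'enyi index $n=2$ this symmetry is $S$ modular invariance. We define the R\'enyi mutual information of two intervals for every real $n>1$ from the local algebras, with no cutoff and no analytic continuation. For split conformal nets with discrete energy spectrum we prove that it is finite, that its crossing asymmetry is bounded by $\frac12\log\mu$, where $\mu$ is the global index, and that this bound is approached when the intervals touch. Hence crossing symmetry at any one value of $n$ is equivalent to completeness. We do not assume rationality, finite index or strong additivity. We also prove that the definition gives the torus partition function at $n=2$ and Araki's mutual information as $n\to1$.
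\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory may be local and still lack some of the operators that locality allows. Let $\cC(R)$ be the algebra generated by the observables of a region $R$, and let $R'$ be the causal complement. Causality gives
\begin{equation}\label{incl}
\cC(R)\subseteq \cC(R')' ,
\end{equation}
and equality is called Haag duality. In a $2d$ CFT it holds when $R$ is one interval, but it can fail for two. The failure is measured by the Jones index $\mu$ of (\ref{incl}), the global index \cite{KLM}. The theory is called complete if $\mu=1$.

Benedetti, Casini, Kawahigashi, Longo and Mag\'an \cite{BCKLM} connected completeness with modular invariance in two ways. For local extensions of two completely rational chiral nets, they proved that $\mu=1$ exactly when the coupling matrix intertwines the statistical $S$ and $T$ matrices. This had been conjectured by Rehren \cite{Rehren} and was also obtained by M\"uger \cite{Mueger}. They further proposed a much wider physical statement. Write the R\'enyi mutual information of two intervals with cross ratio $x$ as
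\begin{equation}\label{In}
I_n(x)=-\frac{(n+1)\,c}{6n}\,\log(1-x)+U_n(x).
\end{equation}
Their replica argument indicates that $U_n(x)=U_n(1-x)$ in a complete theory, and that in general $U_n(1)=-\frac12\log\mu$, whatever the value of $n$. For $n=2$ the replica surface is a torus and the symmetry is $S$ invariance. For larger integers it is a modular transformation in genus $n-1$.

This wider statement is the subject of the present article. Local algebras have no density matrices, and even the definition of $I_n$ for $n\ne1$ is listed in \cite{BCKLM} as an open problem. Moreover, the replica argument needs an integer $n$, strong additivity, and a complete theory containing the given one.

The strongest rigorous result we know concerns $n=1$. Extending \cite{LX,Xu1}, Xu \cite{Xu2} has recently proved that the mutual information is finite in every chiral conformal net, and that it obeys the crossing relation and the limit $-\frac12\log\mu$ when the net is completely rational. For $n\neq1$ the relation with the index has been tested on submodels of the Ising theory \cite{BDT}. Other quantities called R\'enyi mutual information compare the vacuum with the product of its marginals through a R\'enyi divergence \cite{KF}. They differ from $I_n$, although at integer order their sandwiched version is also given by partition functions \cite{Jia}.

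We define $U_n$ for every real $n>1$ and prove
\begin{equation}\label{intro}
\lim_{x\to1}U_n(x)=-\tfrac12\log\mu,\qquad |U_n(x)-U_n(1-x)|\le\tfrac12\log\mu .
\end{equation}
This holds for chiral and non chiral nets, rational or not, with $\mu=\infty$ allowed. It follows that crossing symmetry at a single $n$ is equivalent to completeness, and so implies crossing symmetry at all the others. Torus modular invariance is thus one member of a continuous family of equivalent conditions, most of which have no Riemann surface behind them.

The definition is given in section \ref{sec2}. It uses a sandwiched divergence, but the reference state is the geometric product state of \cite{KL05}, and the size of the intervals is rescaled by $1/n$. Section \ref{sec3} shows that this rescaling is what turns the exchange of an algebra with its commutant in a noncommutative $L^p$ space into $x\to1-x$. In section \ref{sec4} we prove finiteness and (\ref{intro}). Section \ref{sec5} identifies the cases $n=2$ and $n\to1$ with the usual quantities. For the remaining $n$, agreement with a cutoff definition rests on a path integral argument, which is not used in any proof.

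Some ingredients are borrowed. The geometric state, and the appearance of $\mu^{1/2}$ in its spatial derivative at finite index, are due to Kawahigashi and Longo \cite{KL05}. They are also the basis of Xu's proof for $n=1$, and we follow \cite{Xu2} in fixing the constant by a rotation. Hollands \cite{Hol} has used $L^p$ norms in connection with the index.

\section{R\'enyi entropies at real index}\label{sec2}

\subsection{Two intervals as a double cover}

Let $\cC$ be a non trivial local conformal net on the cylinder, in the sense of \cite{KL04}. Thus it is covariant under diffeomorphisms of the light ray coordinates $u=t+\varphi$ and $v=t-\varphi$, has positive energy, and has a unique vacuum $\Omega$ in a separable Hilbert space $\cH$. Chiral nets are included, as nets that do not depend on $v$. We write $\omega$ for the vacuum state, $H=L_0+\bar L_0$, and $c=(c_L+c_R)/2$. For an interval $I$ at $t=0$, $\cC(I)$ is the algebra of its double cone. These algebras are type III factors with the Reeh--Schlieder and Bisognano--Wichmann properties, and they satisfy Haag duality \cite{BGL,KL04}. Throughout we assume:
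\begin{itemize}
\item[(A1)] The split property holds.
\item[(A2)] $H$ has discrete spectrum with finite multiplicities.
\end{itemize}
Both follow if the partition function
\begin{equation}
Z(\beta)=\Tr e^{-\beta(H-c/12)}
\end{equation}
is finite for all $\beta>0$ \cite{BDL}. For chiral nets both are automatic \cite{MTW,HT3}.

For $0<\theta<\pi$ put $I_\theta=(-\theta,\theta)$ and
\begin{equation}
M_\theta=\cC(I_{\theta/2})\vee\cC(\pi+I_{\theta/2}).
\end{equation}
These two intervals have cross ratio $\sin^2(\theta/2)$. The doubling map $(u,v)\mapsto(2u,2v)$ sends each of their double cones onto that of $I_\theta$. By covariance and (A1) it induces an isomorphism $M_\theta\cong\cC(I_\theta)\otimes\cC(I_\theta)$. Let $\sigma_\theta$ be the state on $M_\theta$ that corresponds to $\omega\otimes\omega$. The states $\sigma_\theta$ are restrictions of one another.

Let $Q$ be the spatial rotation by $\pi/2$. The algebra of the two complementary intervals is $N_\theta=QM_{\pi-\theta}Q^*$, and we equip it with the state $\tau_\theta=\sigma_{\pi-\theta}\circ\Ad Q^*$. The global index $\mu\in[1,\infty]$ is the minimal index of $M_\theta\subset N_\theta'$. By covariance it does not depend on the intervals.

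\subsection{R\'enyi mutual information}

For real $n>1$ we use the notation
\begin{equation}
s=\frac12-\frac1{2n},\qquad h=\frac c8 .
\end{equation}
Let $D_n(\theta)=\widetilde D_n(\omega\|\sigma_\theta)$ be the sandwiched R\'enyi divergence on $M_\theta$. It is defined for any von Neumann algebra \cite{BST,Jen}, and for density matrices it is $\frac1{n-1}\log\operatorname{tr}(\sigma^{-s}\rho\,\sigma^{-s})^n$. We define
\begin{equation}\label{def}
\boxed{\;U_n(x)=D_n(\theta)+\frac hs\,\log\frac{\sin n\theta}{n\sin\theta},\qquad x=\sin^2\frac{n\theta}2,\quad 0<\theta<\frac\pi n\;}
\end{equation}
and then $I_n$ by (\ref{In}). Note that the divergence is evaluated on intervals $n$ times shorter than those with cross ratio $x$.

Here is the path integral reason for (\ref{def}). It combines the treatments of primary states in \cite{ABS,Lashkari}. With a cutoff, the single interval formula for R\'enyi entropies shows that $U_n(x)=S_n(\sigma_{n\theta})-S_n(\omega)$, both entropies being taken on $M_{n\theta}$. Choose a coordinate $\zeta$ on the base of the double cover in which $I_{n\theta}$ is the positive axis. The density matrix of $\sigma_{n\theta}$ is the path integral for two copies of the theory on a wedge of opening $2\pi$. That of $\omega$ has in addition two twist fields of dimension $h$ exchanging the copies, at angles $\pm n\theta$ from the bisector.

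The map $\zeta\mapsto\zeta^{1/n}$ closes the wedge to opening $2\pi/n$ and moves the twist fields to the angles $\pm\theta$. The result represents $\sigma^{-s}\rho\,\sigma^{-s}$ for $M_\theta$, since each factor $\sigma^{-s}$ removes an angle $2\pi s$. Each twist field contributes a Jacobian $n^{-h}$, the normalizations of the two density matrices differ by $(\sin n\theta/\sin\theta)^{2h}$, and the Weyl anomaly cancels against the reference state. The trace of the $n$-th power then gives (\ref{def}). From now on (\ref{def}) is taken as a definition.

\section{Weighted norms and the index}\label{sec3}

\subsection{Preliminaries}

Let $\nu$ be a normal faithful semifinite weight on a von Neumann algebra $\cM\subset B(\cH)$, and let $\psi$ be a faithful normal state on $\cM'$ with GNS vector $\Omega_\psi$. A vector $\eta$ is $\psi$-bounded if $m'\Omega_\psi\mapsto m'\eta$ extends to a bounded operator $R_\psi(\eta)$. In that case $\Theta_\psi(\eta)=R_\psi(\eta)R_\psi(\eta)^*$ belongs to $\cM$. The spatial derivative \cite{Connes,Tak} satisfies
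\begin{equation}\label{spatial}
\|(d\nu/d\psi)^{1/2}\eta\|^2=\nu(\Theta_\psi(\eta))
\end{equation}
on $\psi$-bounded vectors, and those for which this is finite form a core for $(d\nu/d\psi)^{1/2}$. Its inverse $d\psi/d\nu$ is given by the same formula with the roles exchanged. For $0\le s\le\frac12$ put
\begin{equation}
\|\xi\|_{s,\nu}=\sup_\psi\|(d\psi/d\nu)^s\xi\|\in[0,\infty].
\end{equation}
This is a lower semicontinuous norm, the Araki--Masuda $L^{2n}$ norm \cite{AM}. If $\nu$ is a state and $\xi$ is a unit vector with vector state $\omega_\xi$, then \cite{BST,Jen}
\begin{equation}\label{AMD}
\widetilde D_n(\omega_\xi\|\nu)=s^{-1}\log\|\xi\|_{s,\nu}.
\end{equation}
The following properties are known for states. We give the proof because we need them for infinite weights.

\begin{lemma}\label{norms}
\begin{enumerate}
\item[(a)] $\|m'\xi\|_{s,\nu}\le\|m'\|\,\|\xi\|_{s,\nu}$ for $m'\in\cM'$.
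\item[(b)] Let $\nu_0$ be a normal faithful semifinite weight on a subalgebra $\cM_0\subset\cM$, with $\nu\le\nu_0$ on $\cM_0$. Then $\|\xi\|_{s,\nu_0}\le\|\xi\|_{s,\nu}$. In particular $\nu(1)^{-s}\|\xi\|\le\|\xi\|_{s,\nu}$.
\item[(c)] If a unitary group $\Delta^{it}$ normalizes $\cM$ and preserves $\nu$, then $\log\|\Delta^a\xi\|_{s,\nu}$ is jointly convex in $(a,s)$, for $a$ such that $\xi\in\Dom\Delta^a$.
\item[(d)] If $\|\xi\|=1$ and $\omega_\xi\le\epsilon\nu$ on $\cM$, then $\|\xi\|_{s,\nu}\le\epsilon^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unitaries of $\cM'$ permute the states $\psi$, and their convex hull is norm dense in the unit ball.

(b) Let $\psi_0$ be a faithful normal state on $\cM_0'$ and $\psi$ its restriction to $\cM'$. For a $\psi_0$-bounded $\eta$, the operator $R_\psi(\eta)$ is $R_{\psi_0}(\eta)$ composed with the isometric inclusion of GNS spaces. So $\Theta_\psi(\eta)\le\Theta_{\psi_0}(\eta)$, and (\ref{spatial}) gives $d\nu/d\psi\le d\nu_0/d\psi_0$ as forms. Take inverses and use operator monotonicity of the power $2s\le1$. The last claim is the case $\cM_0=\mathbb C$.

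(c) Let $a(z),s(z)$ be affine functions with real coefficients, $T=d\psi/d\nu$, and let $\chi$ have compact $T$-spectral support in $(0,\infty)$. The function $\langle T^{s(\bar z)}\chi,\Delta^{a(z)}\xi\rangle$ is bounded and analytic on the strip $0\le\operatorname{Re}z\le1$. Since $\Delta^{it}$ preserves all the norms, on the line $\operatorname{Re}z=j\in\{0,1\}$ it is bounded by $\|\chi\|\,\|\Delta^{a(j)}\xi\|_{s(j),\nu}$. Apply the three lines theorem and take the supremum over unit $\chi$ and over $\psi$.

(d) The vector $\xi$ is $\nu$-bounded and $\|\Theta_\nu(\xi)\|\le\epsilon$. This gives the case $s=\frac12$, and the others follow from (c) with $\Delta=1$.
\end{proof}

\subsection{The geometric weight}

The operators
\begin{equation}
\cL_0=\tfrac12H+h,\qquad \cL_{\pm1}=\tfrac12(L_{\pm2}+\bar L_{\pm2})
\end{equation}
generate a positive energy representation of the universal cover of $SL(2,\mathbb R)$, in which $\Omega$ has lowest weight $h$. It implements the lifts, through the doubling map, of the M\"obius transformations that act equally on $u$ and $v$. Put
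\begin{equation}
\Delta=e^{-\pi(\cL_1+\cL_{-1})},\qquad V_\ell=e^{\ell(\cL_{-1}-\cL_1)/2},
\end{equation}
so that $Q\Delta Q^*=\Delta^{-1}$ and $QV_\ell Q^*=V_\ell^*$. We write $M,N,\sigma,\tau$ for the objects at $\theta=\pi/2$, and $\hM=N'$. By the Bisognano--Wichmann property, $\Delta^{it}$ implements the modular group of $\sigma$ on $M$, and $\Delta^{-it}$ implements that of $\tau$ on $N$.

The unitary $V_\ell$ lifts the dilation $\tan(u/2)\mapsto e^{-\ell}\tan(u/2)$. It carries $(M,\sigma)$ and $(N,\tau)$ to $(M_\theta,\sigma_\theta)$ and $(N_\theta,\tau_\theta)$, where $\tan(\theta/2)=e^{-\ell}$. With $\xi_\theta=V_\ell^*\Omega$ we therefore have
\begin{equation}\label{Dn}
D_n(\theta)=s^{-1}\log\|\xi_\theta\|_{s,\sigma}.
\end{equation}

We need two facts about this representation. First,
\begin{equation}\label{coh}
\Xi_\theta:=\Delta^{\frac14-\frac\theta{2\pi}}\,\Omega=(\sin\theta)^{-h}\,\xi_\theta,\qquad 0<\theta<\pi .
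\end{equation}
Indeed, by the usual disentangling formula, $\Xi_\theta$ and $\xi_\theta$ are multiples of $e^{-y\cL_{-1}}\Omega$ with $y=\tan(\frac\pi4-\frac\theta2)=\tanh\frac\ell2$. The coefficients are $(1+y^2)^h$ and $(1-y^2)^h$, and $(1-y^2)/(1+y^2)=\sin\theta$. Note that $Q\Xi_\theta=\Xi_{\pi-\theta}$.

Second, by \cite[Theorem 2.3]{BDL}, for $\ell\ge0$ the operator $V_\ell$ preserves $\Dom\Delta^{1/4}$, and there
\begin{equation}\label{magic}
\Delta^{1/4}V_\ell=e^{-\ell\cL_0}\Delta^{1/4}.
\end{equation}
Conjugating with $Q$ gives $\Delta^{-1/4}V_\ell^*=e^{-\ell\cL_0}\Delta^{-1/4}$ on $\Dom\Delta^{-1/4}$. Applying this to $\Delta^{1/2}\eta$ and comparing with (\ref{magic}), we find
\begin{equation}\label{half}
\Delta^{1/2}V_\ell\,\eta=V_\ell^*\Delta^{1/2}\eta,\qquad \eta\in\Dom\Delta^{1/2},\quad\ell\ge0 .
\end{equation}

Since $\Delta^{-it}$ implements the modular group of $\tau$, Connes' theorem \cite{Connes} gives a unique normal faithful semifinite weight $\hs$ on $\hM$ such that
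\begin{equation}
d\hs/d\tau=\Delta .
\end{equation}

\begin{proposition}\label{weight}
\begin{enumerate}
\item[(a)] For $\ell\ge0$ we have $V_\ell\hM V_\ell^*\subset\hM$ and $\hs\circ\Ad V_\ell\le\hs$. Moreover $\bigcap_{\ell\ge0}V_\ell\hM V_\ell^*=\mathbb C$.
\item[(b)] $\hs(1)=\mu^{1/2}$. If $\mu<\infty$, then $\hs=\mu^{1/2}\,\sigma\circ\varepsilon$, where $\varepsilon:\hM\to M$ is the unique normal conditional expectation.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The algebras $V_\ell\hM V_\ell^*=N_\theta'$ decrease as $\ell$ grows. Their commutants increase to the algebra of two complementary half circles. This is $B(\cH)$, by factoriality and Haag duality for one interval.

Because $N$ is of type III, there is a unitary $Y$ from the GNS space of $\tau$ onto $\cH$ intertwining $N$. Any positive $m\in\hM$ is then $\Theta_\tau(\eta)$, with $\eta=m^{1/2}Y\Omega_\tau$. The map $W:b\,\Omega_\tau\mapsto V_\ell^*bV_\ell\,\Omega_\tau$, $b\in N$, is isometric, and it is onto by the Reeh--Schlieder property of $\cC\otimes\cC$. We have $R_\tau(V_\ell\eta)=V_\ell R_\tau(\eta)W$, and so $\Theta_\tau(V_\ell\eta)=V_\ell mV_\ell^*$. If $\hs(m)<\infty$, then (\ref{spatial}) and (\ref{half}) give
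\[
\hs(V_\ell mV_\ell^*)=\|\Delta^{1/2}V_\ell\eta\|^2=\|\Delta^{1/2}\eta\|^2=\hs(m).
\]

(b) The modular group of $\hs$ restricts to that of $\sigma$. By Haagerup's theorem \cite{Haa}, $\hs=\sigma\circ\cE$ for an operator valued weight $\cE:\hM\to M$. As $M$ is a factor, $\cE(1)$ is the scalar $\lambda=\hs(1)\in(0,\infty]$. The dual operator valued weight $\cE^{-1}:M'\to N$ is characterized by $d(\tau\circ\cE^{-1})/d\sigma=\Delta^{-1}$ \cite{Kos}. The weight $\hs\circ\Ad Q^*$ on $M'$ has this same derivative, so it equals $\tau\circ\cE^{-1}$. Hence $\cE^{-1}(1)=\lambda$. If $\lambda<\infty$, the expectation $\varepsilon=\cE/\lambda$ therefore has index $\lambda^2$.

Conversely, if $\mu<\infty$, then $M'\cap\hM$ is finite dimensional and a conditional expectation exists. Every operator valued weight is then semifinite, and so finite, on $M'\cap\hM$ \cite{Haa}. Thus $\lambda<\infty$.

It remains to show that $M'\cap\hM=\mathbb C$ when $\lambda<\infty$, for then $\varepsilon$ is unique and $\mu=\lambda^2$. In this case the inequality in (a) is an equality, since it is one at the identity. So $\hs$ is invariant under the closed semigroup generated by the $\Delta^{it}$ and the $V_\ell$, $\ell\ge0$. This consists of the lifts of all M\"obius maps of $I_{\pi/2}$ into itself. It contains the two semigroups of translations $T_b$, $b\ge0$, which fix one endpoint and are rescaled by the modular flow.

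The finite dimensional algebra $M'\cap\hM$ is spanned by eigenvectors $m$ of $\Ad\Delta^{it}$. For these, the continuous function $b\mapsto\hs(m^*T_bmT_b^*)$ is invariant under rescalings of $b$, so it is constant. It follows that $\hs(|T_bmT_b^*-m|^2)=0$, and $m$ is fixed by both semigroups. Each $V_\ell$, $\ell\geq0$, is a product of two translations and some $\Delta^{it}$. Hence $V_\ell mV_\ell^*\in\mathbb Cm$, and $m$ is a scalar by (a).
\end{proof}

\subsection{Passing to the commutant}

For matrices, the next result says that an operator and its adjoint have the same Schatten norms. Some care is needed here because $\hs$ may be infinite.

\begin{proposition}\label{dual}
Let $0<s<\frac12$. If $\xi\in\Dom\Delta^s$ and $\|\xi\|_{s,\tau}<\infty$, then
\[
\|\Delta^s\xi\|_{s,\hs}=\|\xi\|_{s,\tau}.
\]
\end{proposition}

\begin{proof}
The type III factor $\hM$ acts standardly, so we identify $\cH$ with the Haagerup space $L^2(\hM)$, with $N$ acting by right multiplication \cite{Terp}. The spaces $L^p(\hM)$ consist of measurable operators affiliated with a semifinite algebra $\mathcal R$, the crossed product. A faithful normal state $\psi$ of $N$ has a density $\varrho_\psi\in L^1(\hM)$. The weight $\hs$ has a non singular density $\hat\varrho$ affiliated with $\mathcal R$, which need not be measurable. For $\Delta_\psi=d\hs/d\psi$ we have $\Delta_\psi^{it}\eta=\hat\varrho^{\,it}\eta\,\varrho_\psi^{-it}$.

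Let $e$ and $f$ run over the spectral projections of $\hat\varrho$ and $\varrho_\psi$, respectively, for compact subsets of $(0,\infty)$. We claim that for $\eta,\zeta\in\cH$,
\begin{equation}\label{graph}
\Delta_\psi^s\eta=\zeta\quad\Longleftrightarrow\quad (e\hat\varrho^{\,s})\,\eta=e\,\zeta\,\varrho_\psi^s\ \text{ for all }e .
\end{equation}
The relation on the right holds if and only if it holds after right multiplication by every $f$. Each $f$ has finite trace in $\mathcal R$, and the generalized singular values of $\eta$ are $\|\eta\|\,t^{-1/2}$ \cite{FK}. So $\eta\mapsto\eta f$ is bounded from $\cH$ to the tracial space $L^1(\mathcal R)$. The pairs $(\eta,\zeta)$ satisfying the relation therefore form a closed subspace $\Gamma$. It is the graph of an operator, and it is invariant under $\Delta_\psi^{it}\oplus\Delta_\psi^{it}$.

If $\eta\in\Dom\Delta_\psi^s$, the $L^1(\mathcal R)$-valued function $(e\hat\varrho^{-z})(\Delta_\psi^z\eta)(\varrho_\psi^zf)$ is analytic for $0<\operatorname{Re}z<s$, continuous on the closed strip, and constant on the imaginary axis. Comparing $z=0$ with $z=s$ shows that $(\eta,\Delta^s_\psi\eta)\in\Gamma$. Conversely, take $(\eta,\zeta)\in\Gamma$ and average it along $\Delta_\psi^{it}$ with Gaussians of shrinking width. This gives pairs $(\eta_j,\zeta_j)\in\Gamma$ converging to $(\eta,\zeta)$, with $\eta_j\in\Dom\Delta_\psi^s$. Since $\Gamma$ is a graph, $\zeta_j=\Delta_\psi^s\eta_j$. Closedness of $\Delta_\psi^s$ completes the proof of (\ref{graph}).

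Now let $1/p=\frac12-s$. For the state $\tau$ it is known that $\|\xi\|_{s,\tau}<\infty$ means $\xi=y\varrho_\tau^s$ with $y\in L^p(\hM)$, and that $\|\xi\|_{s,\tau}=\|y\|_p$ \cite{AM,Jen}. Put $\zeta=\Delta^s\xi$. Apply (\ref{graph}) with $\psi=\tau$ and cancel the non singular factor $\varrho_\tau^s$. This gives $(e\hat\varrho^{\,s})y=e\zeta$. Multiplying by $\varrho_\psi^s$ and using (\ref{graph}) again, we obtain $\Delta_\psi^{-s}\zeta=y\varrho_\psi^s$ for every $\psi$. By the sharp H\"older inequality,
\[
\|\zeta\|_{s,\hs}=\sup_\psi\|y\varrho_\psi^s\|_2=\|y\|_p .\qedhere
\]
\end{proof}

\section{Crossing symmetry and completeness}\label{sec4}

\subsection{Finiteness}

A symmetry between two infinite quantities would say nothing, so we first show that $U_n$ is finite. We adapt the argument by which eigenfunctions of a compact Markov semigroup belong to all $L^p$ spaces with $p<\infty$ \cite{Davies}. This is the only use of (A2) in the proof of Theorem \ref{main}.

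\begin{proposition}\label{finite}
For $n>1$ and $0<\theta<\pi/n$,
\begin{equation}\label{cross}
\|\Xi_\theta\|_{s,\sigma}=\|\Xi_{\pi/n-\theta}\|_{s,\hs}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
The rotation $Q$ gives $\|\Xi_\theta\|_{s,\sigma}=\|\Xi_{\pi-\theta}\|_{s,\tau}$. Since $2\pi s=\pi-\pi/n$, we have $\Delta^s\Xi_{\pi-\theta}=\Xi_{\pi/n-\theta}$. By Proposition \ref{dual} it is enough to prove that $\Xi_{\pi-\theta}=\Delta^{a-1/4}\Omega$ has finite $(s,\tau)$ norm, where $a=\theta/2\pi$.

We have $0<a<\frac12-s$, so the point $(a,s)$ is interior to the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(0,\frac12)$. It is therefore a convex combination of these vertices and of $(\frac14,0)$, with a weight $t>0$ on the last point. Fix $\Lambda>h/t$, and let $P$ be the spectral projection of $\cL_0-h$ for $[0,\Lambda]$. It has finite rank by (A2).

The $\tau$-bounded vectors in $\Dom\Delta^{1/2}$ form a core for $\Delta^{1/2}$. Their images under $\Delta^{1/4}$ are dense, so $P$ maps these images onto the whole of $P\cH$. Choose such a vector $\eta$ with $P\Delta^{1/4}\eta=\Omega$, and put
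\[
\eta_j=e^{jh}V_j\eta,\qquad \chi_j=\eta_{j+1}-\eta_j,\qquad j=0,1,2,\dots
\]
By (\ref{magic}), $\Delta^{1/4}\eta_j=\Omega+O(e^{-j\Lambda})$. On the other hand $V_j$ does not increase $\|\cdot\|_{1/2,\tau}$, by Lemma \ref{norms}(b), because $\Ad V_j^*$ maps $N$ into itself and preserves $\tau$. Together with (\ref{half}) this gives
\[
\|\Delta^{1/4}\chi_j\|\le Ce^{-j\Lambda},\qquad
\|\chi_j\|,\ \|\Delta^{1/2}\chi_j\|,\ \|\chi_j\|_{1/2,\tau}\le Ce^{jh}.
\]
Lemma \ref{norms}(c) yields $\|\Delta^a\chi_j\|_{s,\tau}\le Ce^{-j(t\Lambda-h)}$, which is summable. It also shows that $\|\Delta^a\eta\|_{s,\tau}<\infty$. Thus $\Delta^a\eta_j$ is a Cauchy sequence in $\|\cdot\|_{s,\tau}$, and hence in $\cH$. Its limit has finite norm by lower semicontinuity. This limit is $\Delta^{a-1/4}\Omega$, since $\Delta^{1/4}\eta_j\to\Omega$ and $\Delta^{a-1/4}$ is closed.
\end{proof}

\subsection{The limit of the asymmetry}

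\begin{proposition}\label{limit}
Let $(\cM,\nu)$ be $(M,\sigma)$ or $(\hM,\hs)$, and let $0<s<\frac12$. As $\theta$ decreases to $0$, the norm $\|\xi_\theta\|_{s,\nu}$ decreases to $\nu(1)^{-s}$. This value is read as $0$ if $\nu(1)=\infty$.
\end{proposition}

\begin{proof}
In both cases $\nu\circ\Ad V_\ell\le\nu$ for $\ell\ge0$, and the algebras $V_\ell\cM V_\ell^*$ decrease to $\mathbb C$. Apply Lemma \ref{norms}(b) to $V_\ell\cM V_\ell^*$ with the weight $\nu\circ\Ad V_\ell^*$. It shows that $V_\ell^*$ is a contraction in every norm $\|\cdot\|_{s,\nu}$, which gives the monotonicity. The same lemma gives the lower bound $\nu(1)^{-s}$.

For the upper bound take any $\epsilon>1/\nu(1)$. A normal weight is the supremum of the normal positive functionals below it \cite{Tak}, so there is a normal state dominated by $\epsilon\nu$. As $\cM$ acts standardly, it is the state of a unit vector $\eta$. Put $\eta_\ell=V_\ell^*\eta$ and fix $s'\in(s,\frac12)$. By Lemma \ref{norms}(d),
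\[
\|\eta_\ell\|_{s,\nu}\le\epsilon^s,\qquad \|\eta_\ell\|_{s',\nu}\le\epsilon^{s'} .
\]

The norm of $\omega_\Omega-\omega_\eta$ on $V_\ell\cM V_\ell^*$ tends to zero. Otherwise weak compactness of the unit ball would produce an element of the intersection, a scalar, on which the two states differ. Equivalently, the states of $\xi_\theta$ and $\eta_\ell$ on $\cM$ approach each other in norm. So do their representatives in the natural cone, by the Powers--St\o rmer inequality. Each vector differs from its representative by a partial isometry of $\cM'$. Hence there are contractions $m'_\ell\in\cM'$ with
\[
\|\xi_\theta-m'_\ell\eta_\ell\|\to0 .
\]
These differences stay bounded in $\|\cdot\|_{s',\nu}$ as $\theta\to0$, by Proposition \ref{finite}, monotonicity and Lemma \ref{norms}(a). By Lemma \ref{norms}(c) they tend to zero in $\|\cdot\|_{s,\nu}$. Therefore $\lim\|\xi_\theta\|_{s,\nu}\le\epsilon^s$.
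\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\cC$ be a conformal net satisfying {\rm(A1)} and {\rm(A2)}, with global index $\mu\in[1,\infty]$. For every real $n>1$ the function $U_n$ is finite and continuous on $(0,1)$, and
\begin{equation}\label{lims}
\lim_{x\to0}U_n(x)=0,\qquad \lim_{x\to1}U_n(x)=-\tfrac12\log\mu ,
\end{equation}
\begin{equation}\label{bound}
|U_n(x)-U_n(1-x)|\le\tfrac12\log\mu\qquad\text{for all }x\in(0,1).
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{def}), (\ref{Dn}) and (\ref{coh}),
\[
U_n(x)=\frac1s\log\Big[\Big(\frac{\sin n\theta}{n}\Big)^{h}\,\|\Xi_\theta\|_{s,\sigma}\Big].
\]
This is finite by Proposition \ref{finite}. It is continuous because $\log\|\Xi_\theta\|_{s,\sigma}$ is convex in $\theta$, by Lemma \ref{norms}(c).

The exchange $x\to1-x$ is $\theta\to\pi/n-\theta$, and it leaves $\sin n\theta$ unchanged. With $\hat D_n(\theta)=s^{-1}\log\|\xi_\theta\|_{s,\hs}$, equation (\ref{cross}) therefore gives
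\begin{equation}\label{key}
U_n(1-x)=\hat D_n(\theta)+\frac hs\log\frac{\sin n\theta}{n\sin\theta}.
\end{equation}
As $\theta\to0$ the last term vanishes. Propositions \ref{limit} and \ref{weight} give $D_n(\theta)\to0$ and $\hat D_n(\theta)\to-\frac12\log\mu$. This proves (\ref{lims}).

For (\ref{bound}) we may assume $\mu<\infty$. Then $\hs$ restricts to $\mu^{1/2}\sigma$ on $M$, and Lemma \ref{norms}(b) gives $D_n-\frac12\log\mu\le\hat D_n$. Subtracting (\ref{key}) from (\ref{def}), we get $U_n(x)-U_n(1-x)\le\frac12\log\mu$. Replacing $x$ by $1-x$ gives the other sign.
\end{proof}

\subsection{Equivalent forms of completeness}

\begin{theorem}\label{equiv}
Under {\rm(A1)} and {\rm(A2)} the following are equivalent.
\begin{enumerate}
\item Haag duality holds for two intervals, that is, $\mu=1$.
\item $U_n(x)=U_n(1-x)$ for all real $n>1$ and all $x\in(0,1)$.
\item For some real $n>1$, $U_n(x_j)=U_n(1-x_j)$ along some sequence $x_j\to0$.
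\item $Z(\beta)=Z(4\pi^2/\beta)$ for all $\beta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound (\ref{bound}) shows that 1 implies 2, which implies 3. The limits (\ref{lims}) show that 3 implies 1. By Proposition \ref{torus} below, 4 is the crossing symmetry of $U_2$. So it follows from 2 and implies 3.
\end{proof}

When $\cC$ extends two completely rational chiral nets, Theorem 2 of \cite{BCKLM} adds two more items to this list: the absence of superselection sectors, and the intertwining property of the coupling matrix. Item 4 refers to the actual partition function. We have not assumed that characters transform with the statistical $S$ matrix.

\section{The partition function and the replica limit}\label{sec5}

We now show that (\ref{def}) reproduces the two known quantities, at $n=2$ and at $n=1$.

\subsection{The torus}

Let $K(k)$ be the complete elliptic integral with modulus $k$, and $K'(k)=K(\sqrt{1-k^2})$. The following formula is the one obtained from the replica path integral in \cite{LM,Headrick} and used in \cite{BCKLM}.

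\begin{proposition}\label{torus}
With $\beta=2\pi K(\sqrt{1-x})/K(\sqrt x)$,
\begin{equation}\label{U2}
U_2(x)=\log Z(\beta)+\frac c6\log\frac{x(1-x)}{16}.
\end{equation}
\end{proposition}

\begin{proof}
Here $x=\sin^2\theta$ and $\theta<\pi/2$. Put $r=\tan(\theta/2)=e^{-\ell}$ and $k=r^2$, so that $x=4k/(1+k)^2$. By Landen's transformation, $\beta=\pi K'(k)/K(k)$.

On each light ray we use the coordinate $z=\tan(u/2)$, or $\tan(v/2)$. Let $\Delta_0$ and $J$ be the vacuum modular objects of $\cC(I_{\pi/2})$, and put $\iota(a)=\Delta_0^{1/4}a\Omega$. Then $J\iota(a)=\iota(a^*)$. The map
\[
\phi(z)=\tan\big(\tfrac12\arctan rz\big),
\]
acting on both light rays, induces an endomorphism $\phi_*$ of $\cC(I_{\pi/2})$. Identify $M_\theta$ with two copies of this algebra, so that $\sigma_\theta=\omega\otimes\omega$. Since $Q^2$ inverts $\Delta_0$, the vacuum state becomes
\begin{equation}\label{form}
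a\otimes b\mapsto\langle\phi_*(a)^*\Omega,Q^2\phi_*(b)\Omega\rangle
=\langle J\iota(\phi_*a),\,Q^2\iota(\phi_*b)\rangle .
\end{equation}
By the $L^2$ form of the sandwiched divergence \cite{Jen}, $e^{D_2(\theta)}$ is the squared norm of (\ref{form}) as a functional of $\iota(a)\otimes\iota(b)\in\cH\otimes\cH$. We compute it in three steps. The first is an infinitesimal version of the relation between local operators and annuli in \cite{HT2}.

\smallskip
\emph{Step 1: the action of $\phi_*$.} Let $T(g)$ be the stress tensor smeared with the vector field $g$ on both light rays. Call $a$ regular if it is localized strictly inside $I_{\pi/2}$, and $a$ and $a^*$ preserve the smooth vectors of $H$. Smearing in time gives a dense set of regular operators. Diffeomorphisms preserve smooth vectors \cite{GW}.

If a regular $a$ is moved along the flow of a real $g$, both $a_t\Omega$ and $a_t^*\Omega$ are differentiable in $t$. So $a_t\Omega$ is differentiable in the graph norm of $\Delta_0^{1/2}$. Its derivative $\delta_g a\,\Omega=i[T(g),a]\Omega$ is linear in $g$, and depends continuously on the restriction of $g$ to a neighbourhood of the localization region. We extend it to complex $g$ by linearity. We claim that for $g=z^{m+1}\partial_z$, $m\ge0$,
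\begin{equation}\label{ward}
\Delta_0^{1/4}\,\delta_ga\,\Omega=i^{-m}(L_m+\bar L_m)\,\iota(a).
\end{equation}

To see this, let $g_\zeta$ be the image of $g$ under the M\"obius map $\operatorname{artanh}z\mapsto\operatorname{artanh}z+i\pi\zeta$. For imaginary $\zeta$ this map is implemented by $\Delta_0^\zeta$. For $0<\operatorname{Re}\zeta<\frac12$ the only possible pole of $g_\zeta$ is at $-i\cot\pi\zeta$, in the open lower half plane. Then $g_\zeta$ is smooth on the circle and $T(g_\zeta)\Omega=0$. For small $\epsilon>0$ and a smooth vector $\chi$, the functions
\[
\langle\chi,\Delta_0^\zeta\,\delta_{g_\epsilon}a\,\Omega\rangle
\quad\text{and}\quad
i\,\langle T(g_{\epsilon+\zeta})^*\chi,\Delta_0^\zeta a\Omega\rangle
\]
are analytic for $0<\operatorname{Re}\zeta<\frac14$, and continuous on the closed strip. By covariance they agree on the imaginary axis, hence also at $\zeta=\frac14$. The map at $\zeta=\frac14$ sends $z$ to the point with disc coordinate $e^{iu}=iz$, so $iT(g_{1/4})=i^{-m}(L_m+\bar L_m)$. Letting $\epsilon\to0$ gives (\ref{ward}) weakly. It holds strongly because $\iota(a)$ is a smooth vector. In fact $\iota(a)$ is in the range of $e^{-tH}$ for some $t>0$, by (\ref{magic}) applied to the vacuum M\"obius representation.

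Now $\phi$ is the flow of $-f(z)\partial_z$ for a time $\log2$, followed by the dilation $z\mapsto rz$, where
\[
f(z)=\frac{1+r^2z^2}{r}\arctan rz=z\sum_{j\ge0}f_j\,(rz)^{2j},\qquad f_j=\frac{2(-1)^{j+1}}{4j^2-1}\ \ (j\ge1),\quad f_0=1 .
\]
Since $\sum_{j\ge1}|f_j|=1$, the field $-f\partial_z$ points inward on the unit circle. We use the theorem of Henriques and Tener \cite[Theorem A]{HT1}: inward pointing vector fields exponentiate, in every unitary positive energy Virasoro module, to a bounded $*$-representation of the central extension of the semigroup of annuli. We apply it to both chiral factors of each irreducible summand of $\cH$. Integrating (\ref{ward}) gives $\iota(\phi_*a)=C\iota(a)$, where
\[
C=e^{-\ell H}\exp\Big(-\log2\,\sum_{j\ge0}f_j(-r^2)^j(L_{2j}+\bar L_{2j})\Big)
\]
represents the annulus between the unit circle and its image under $\phi$.

\smallskip
\emph{Step 2: uniformization.} The operator $C^*C$ represents the double $\Sigma$ of this annulus along the outer circle. The map $\phi^{-1}$ is rational of degree two, and exhibits $\Sigma$ as the double cover of $|z|\ge1$ branched at $\pm i/r$. In the coordinate $iz$, the flat metric of $\Sigma$ is that of the elliptic curve branched at $\pm r$ and $\pm1/r$. On each boundary its line element is $du/|1-ke^{2iu}|$. So $\Sigma$ is a straight cylinder of circumference $4K(k)$ and length $K'(k)$. It is symmetric under reflection in its middle circle, so there is no twist between the two ends. Hence
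\begin{equation}\label{CC}
C^*C=\alpha\;U(\gamma)^*\,e^{-\beta H/2}\,U(\gamma),\qquad
\gamma'(u)=\frac{\pi}{2K(k)\,|1-ke^{2iu}|},
\end{equation}
where $U(\gamma)$ implements the diffeomorphism $\gamma$ on both light rays. The scalar $\alpha>0$ comes from the central extension. It depends only on $\theta$ and the central charges, and so is the same on all summands. In particular $C$ is bounded on $\cH$.

The operator $C$ commutes with $J$, since $\phi_*$ preserves adjoints. It commutes with $Q^2$, since it involves only even modes. Thus (\ref{form}) equals $\langle J\iota(a),C^*C\,Q^2\iota(b)\rangle$, and its norm is the Hilbert--Schmidt norm of $C^*C$:
\begin{equation}\label{HS}
e^{D_2(\theta)}=\alpha^2\,\Tr e^{-\beta H}.
\end{equation}

\smallskip
\emph{Step 3: the scalar.} By (\ref{CC}), $\alpha$ is the largest eigenvalue of $C^*C$. It is simple, with eigenvector $U(\gamma)^*\Omega$. As $\phi$ is a dilation followed by a fixed map, $C(\ell)=C(\ell_0)e^{-(\ell-\ell_0)H}$ for $\ell\geq\ell_0>0$. Therefore $\partial_\ell\log\alpha=-2\langle H\rangle$ in this eigenvector. The transformation law of the stress tensor gives
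\[
\langle H\rangle=\frac c{12}\Big[1-\frac1{2\pi}\int_0^{2\pi}\!\gamma'^2\,du+\frac1{2\pi}\int_0^{2\pi}\!\Big(\frac{\gamma''}{\gamma'}\Big)^2du\Big]
=\frac c{12}\Big[1-\frac{\pi^2}{4K^2(1-k^2)}+\frac{2k^2}{1-k^2}\Big].
\]
Legendre's relation and $k=e^{-2\ell}$ give $\partial_\ell\beta=\pi^2/(K^2(1-k^2))$. As $\ell\to\infty$, $C^*C$ tends in norm to the projection onto $\Omega$, so $\alpha\to1$, while $e^{-\beta}\sim k^2/16$. Integrating with this boundary condition,
\[
\alpha^2=e^{c\beta/12}\Big(\frac{k}{4(1-k^2)}\Big)^{c/6}
=e^{c\beta/12}\Big(\frac{x}{16\sqrt{1-x}}\Big)^{c/6}.
\]
Finally, (\ref{def}) reads $U_2=D_2+\frac c4\log(1-x)$. With (\ref{HS}) this is (\ref{U2}).
\end{proof}

Since $x\to1-x$ is $\beta\to4\pi^2/\beta$, the case $n=2$ of Theorem \ref{main} says that $Z$ is finite and
\begin{equation}
\mu^{-1/2}\le\frac{Z(\beta)}{Z(4\pi^2/\beta)}\le\mu^{1/2},\qquad
\lim_{\beta\to0}\frac{Z(\beta)}{Z(4\pi^2/\beta)}=\mu^{-1/2}.
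\end{equation}

\subsection{The limit $n\to1$}

Let $S$ denote Araki's relative entropy. Let $I(x)$ be the mutual information, that is, the relative entropy between the vacuum on two intervals and the product of its marginals.

\begin{proposition}\label{one}
We have $\lim_{n\downarrow1}I_n(x)=I(x)<\infty$. Equations (\ref{lims}) and (\ref{bound}) also hold for $U_1(x)=I(x)+\frac c3\log(1-x)$.
\end{proposition}

\begin{proof}
Write $x=\sin^2(\vartheta/2)$ and $D_1(\theta)=S(\omega\|\sigma_\theta)$. The divergence increases with the order and with the algebra, so
\[
D_1(\vartheta/n)\le D_n(\vartheta/n)\le D_n(\vartheta).
\]
The right side is finite for $n<\pi/\vartheta$, and therefore tends to $D_1(\vartheta)$ as $n\downarrow1$ \cite{BST,Jen}. The left side has the same limit by lower semicontinuity. From (\ref{def}),
\begin{equation}\label{U1}
\lim_{n\downarrow1}U_n(x)=D_1(\vartheta)-2h(1-\vartheta\cot\vartheta).
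\end{equation}

As $\sigma_\vartheta$ is a product state, $D_1(\vartheta)=I(x)+2S_0$, where $S_0$ is the relative entropy of $\omega$ and $\sigma_\vartheta$ on one of the two intervals. There both states are invariant under the vacuum preserving expectation onto the product of the two Virasoro subnets, on which they factorize. So $S_0$ is a sum of two chiral terms. For central charge $c'$ and a diffeomorphism $\kappa$, the relative entropy of the transformed vacuum on an interval $(a,b)$ is \cite{Hol2,Pan}
\[
-\frac{c'}{12}\int_a^b\frac{(b-z)(z-a)}{b-a}\,\{\kappa,z\}\,dz
-\frac{c'}{12}\log\frac{(\kappa(b)-\kappa(a))^2}{(b-a)^2\,\kappa'(a)\kappa'(b)} .
\]
In our case $\kappa(z)=\tan(\frac12\arctan z)$, its Schwarzian is $-\frac32(1+z^2)^{-2}$, and $b=-a=\tan(\vartheta/2)$. Adding the two chiralities,
\[
S_0=h(1-\vartheta\cot\vartheta)+\tfrac c6\log(1-x).
\]
Substituting in (\ref{U1}) proves the first claim.

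The bound (\ref{bound}) passes to the limit. For $1<n\le2$ and $\vartheta<\pi/2$, Lemma \ref{norms} and Proposition \ref{limit} give
\[
0\le D_n(\vartheta/n)\le D_2(\vartheta),\qquad
-\tfrac12\log\mu\le\hat D_n(\vartheta/n)\le\hat D_2(\vartheta).
\]
Insert these in (\ref{def}) and (\ref{key}), let $n\downarrow1$, and then let $\vartheta\to0$. This gives (\ref{lims}).
\end{proof}

For completely rational chiral nets this recovers the limit of adjoining intervals in \cite{Xu2}. Here it also holds for non chiral nets and for infinite index.

\section{Discussion}

We have defined the R\'enyi mutual information of two intervals for all real $n>1$, and proved that each of these functions detects completeness and measures the global index. In particular, the term $-\frac12\log\mu$ does not depend on $n$, as was predicted in \cite{BCKLM}. We close with one consequence and with the limits of what has been shown.

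\medskip
\noindent\textbf{A R\'enyi certainty relation:} For finite index, let $\varepsilon_\theta:N_\theta'\to M_\theta$ be the conditional expectation. With $x$ and $\theta$ related as in (\ref{def}), put
\[
O_n(x)=\widetilde D_n(\omega\|\sigma_\theta\circ\varepsilon_\theta)-\widetilde D_n(\omega\|\sigma_\theta)\ge0 .
\]
This measures the information carried by the non local operators. Equation (\ref{key}) says that $U_n(1-x)-U_n(x)=O_n(x)-\frac12\log\mu$, which extends \cite[Theorem 1.2]{Xu2} from $n=1$ to all $n>1$. Adding the same relation at $1-x$ gives
\[
O_n(x)+O_n(1-x)=\log\mu .
\]
This has the form of the entropic certainty relation \cite{MP,Hol}, with the same R\'enyi index in both terms.

\medskip
\noindent\textbf{Higher genus and cutoffs:} For integer $n\ge3$, the argument of section \ref{sec2} identifies (\ref{def}) with a partition function of genus $n-1$. We have made this identification rigorous only in genus one. Nor have we proved that lattice R\'enyi entropies converge to (\ref{def}). For nets that are not strongly additive, such as the Virasoro net with $c>1$, our $U_2$ is still given by (\ref{U2}). The doubts raised in \cite{BCKLM} about this case then concern its relation with cutoff entropies, which remains open.

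\medskip
\noindent\textbf{Other indices and regions:} We have not treated $n<1$. There the angle $\theta$ in (\ref{def}) can exceed $\pi$ and no longer describes a pair of intervals. Our proof also uses that any two intervals at equal time can be placed symmetrically, so that a single $SL(2,\mathbb R)$ controls the problem. For three or more intervals in general position, one would have to move several branch points at once.

\end{document}
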